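\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cf}{cf}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\V}{\mathbf V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\title{A short proof of the consistency of $\MA^{1.5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asper\'o and Mota showed, from $\CH$ and a diamond principle on $\kappa$, that their forcing axiom $\MA^{1.5}_{<\kappa}$ can be forced together with $2^{\aleph_0}=\kappa$ by a proper $\aleph_2$--c.c.\ poset of size $\kappa$. We give a short proof of this theorem which assumes only $\kappa^{<\kappa}=\kappa\geq\omega_2$. The side conditions are countable sets of ordinals subject to a bound on their order types. Neither symmetric systems nor a reflection of posets to initial segments of the iteration is needed.
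\end{abstract}

\maketitle

\section{The $\aleph_{1.5}$--chain condition. And a way to code it.}

If $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$, then a finite support iteration of c.c.c.\ posets forces Martin's Axiom together with $2^{\aleph_0}=\kappa$ (\cite{MS}, \cite{ST}). In \cite{AM}, Asper\'o and Mota extended Martin's Axiom to a class of proper posets lying between the c.c.c.\ and the $\aleph_2$--c.c. Their axiom has consequences, such as the failure of Weak Club Guessing, which are beyond the reach of the classical iteration, and yet it is compatible with an arbitrarily large continuum. The purpose of this paper is to prove its consistency by a much shorter argument than the original one, and from the classical hypothesis on $\kappa$.

Our notation is that of \cite{Jech} and \cite{Kunen}. Posets have a largest element,\footnote{Adding one affects neither the chain condition below nor the forcing axiom.} and $q\leq p$ means that $q$ extends $p$. We write $\ot(X)$ for the order type of a set $X$ of ordinals. If $X\cap\omega_1$ is a countable ordinal, this ordinal is the \emph{height} of $X$ and is denoted by $\delta_X$.

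Let $N\preccurlyeq H(\theta)$ be countable and let $P\in N$ be a poset. A condition $q$ is \emph{$(N,P)$--generic} if $A\cap N$ is predense below $q$ for every maximal antichain $A\in N$ of $P$. Equivalently, for every dense open $E\in N$, each extension of $q$ in $E$ is compatible with a member of $E\cap N$. We use two standard facts, valid for $\theta$ large and regular (see \cite[Chapter III]{Shelah}).
\begin{itemize}
\item[(G1)] If $G$ is $P$--generic over $\V$, then $N[G]\preccurlyeq H(\theta)^{\V[G]}$. If $G$ contains an $(N,P)$--generic condition, then $N[G]\cap\V=N$; in particular $\omega_1^{\V[G]}=\omega_1^{\V}$ and $\delta_{N[G]}=\delta_N$.
\item[(G2)] If $P*\dot Q\in N$, $p$ is $(N,P)$--generic, and $p$ forces that $\dot q$ is $(N[\dot G],\dot Q)$--generic, then $(p,\dot q)$ is $(N,P*\dot Q)$--generic.
\end{itemize}

\begin{definition}[\cite{AM}]\label{def:cc}
A poset $Q$ is \emph{$\aleph_{1.5}$--c.c.} if for each regular $\lambda$ with $Q\in H(\lambda)$ there is a club $C\subseteq[H(\lambda)]^{\aleph_0}$ with the following property. Whenever $N_0,\dots,N_n\in C$ and $\delta_{N_0}\leq\delta_{N_j}$ for all $j$, every $p\in Q\cap N_0$ has an extension which is $(N_j,Q)$--generic for all $j$.

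$\MA^{1.5}_{<\kappa}$ says that any family of fewer than $\kappa$ dense subsets of an $\aleph_{1.5}$--c.c.\ poset is met by a filter.
\end{definition}

We may always take the members of such a club to be elementary submodels containing $Q$. Every c.c.c.\ poset is $\aleph_{1.5}$--c.c., since all its conditions are generic for all such models. The next lemma isolates the argument of \cite[Proposition 1.2]{AM}.

\begin{lemma}\label{twomodels}
Let $Q\in H(\lambda)$ be a poset and let $C$ be a club of countable elementary submodels of $H(\lambda)$ containing $Q$. Suppose that whenever $N,N'\in C$ have the same height, every $p\in Q\cap N$ has an $(N',Q)$--generic extension. Then $Q$ is $\aleph_2$--c.c. In particular, every $\aleph_{1.5}$--c.c.\ poset is $\aleph_2$--c.c.
\end{lemma}

\begin{proof}
Suppose $A$ is a maximal antichain of size at least $\aleph_2$. For $p\in A$ choose $N_p\in C$ containing $A$ and $p$. Some height is taken by $N_p$ for uncountably many $p$, so there are $p,p'\in A$ with $\delta_{N_p}=\delta_{N_{p'}}$ and $p\notin N_{p'}$. An $(N_{p'},Q)$--generic extension of $p$ is compatible with a member of $A\cap N_{p'}$. That member is different from $p$, a contradiction.
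\end{proof}

Fix a cardinal $\kappa\geq\omega_2$. We will iterate posets which come with a list of their maximal antichains, so that genericity for a model $N$ depends only on $N\cap\kappa$.

\begin{definition}\label{def:coded}
A \emph{coded poset} is a triple $(R,(A_i)_{i<\kappa},D)$, usually denoted just by $R$, such that:
\begin{itemize}
\item[(a)] $R$ is a poset on a subset of $\kappa$, with largest element $0$;
\item[(b)] $(A_i)_{i<\kappa}$ lists the maximal antichains of $R$, possibly with repetitions;
\item[(c)] $D$ is a club of $[\kappa]^{\aleph_0}$, and every member of $D$ has a nonzero height;
\item[(d)] if $X_0,\dots,X_n\in D$, $\delta_{X_0}\leq\delta_{X_j}$ for all $j$, and $v\in R\cap X_0$, then there is $w\leq v$ such that $A_i\cap X_j$ is predense below $w$ for all $j\leq n$ and all $i\in X_j$.
\end{itemize}
A condition $w\in R$ \emph{respects} a set $X$ of ordinals if either $X\cap\kappa\notin D$, or $A_i\cap X$ is predense below $w$ for all $i\in X\cap\kappa$.
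\end{definition}

If $w$ respects $X$, then so does every extension of $w$.

\begin{fact}\label{respect}
Let $R$ be a coded poset, $\mathcal X$ a finite family of sets of ordinals, and $N\preccurlyeq H(\theta)$ a countable model containing the triple $R$.
\begin{enumerate}
\item Some condition of $R$ respects all members of $\mathcal X$.
\item If all members of $\mathcal X$ have height at least $\delta_N$, then every $v\in R\cap N$ has an extension respecting all members of $\mathcal X$.
\item If $w$ respects $X$ and $X\cap\kappa=N\cap\kappa$, then $w$ is $(N,R)$--generic.
\end{enumerate}
\end{fact}

\begin{proof}
We may discard those $X\in\mathcal X$ with $X\cap\kappa\notin D$. For (1), apply (d) with $v=0$. Since $D\in N$, we have $N\cap\kappa\in D$. So (2) follows from (d) with $X_0=N\cap\kappa$, and (3) holds because every maximal antichain in $N$ is $A_i$ for some $i\in N\cap\kappa$.
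\end{proof}

The following lemma plays the role of \cite[Fact 1.3]{AM}.

\begin{lemma}\label{coding}
Assume $\kappa^{\aleph_1}=\kappa$. If $Q$ is $\aleph_{1.5}$--c.c.\ and $S\subseteq Q$ has size at most $\kappa$, then $S$ is included in a complete suborder of $Q$ which is isomorphic to a coded poset.
\end{lemma}

\begin{proof}
Let $\lambda>\kappa$ and $C$ be as in Definition \ref{def:cc}. For a large $\chi$, take $M\preccurlyeq H(\chi)$ of size $\kappa$, closed under $\omega_1$--sequences, with $Q,C,H(\lambda)\in M$ and $S\cup\kappa\subseteq M$. Put $Q'=Q\cap M$ and $K=H(\lambda)\cap M$.

By elementarity, two members of $Q'$ are compatible in $Q'$ if and only if they are compatible in $Q$. A maximal antichain of $Q'$ thus has size at most $\aleph_1$ by Lemma \ref{twomodels}. Hence it belongs to $K$, and by elementarity it is maximal in $Q$. So $Q'$ is a complete suborder of $Q$.

Every countable subset of $K$ is in $M$, so $C\cap[K]^{\aleph_0}$ is a club of $[K]^{\aleph_0}$ by elementarity. Fix a bijection $e:\kappa\to K$ sending $0$ to the largest element of $Q$, and let $R$ be the pullback of $Q'$ under $e$. Let $A_i=e^{-1}[e(i)]$ if $e(i)$ is a maximal antichain of $Q'$, and let $A_i=\{0\}$ otherwise. Finally, let
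\[
D=\{X\in[\kappa]^{\aleph_0}\,:\,e[X]\in C\text{ and }e[X]\cap\omega_1=X\cap\omega_1\}.
\]
Then (a)--(c) hold. Given $X_0,\dots,X_n$ and $v$ as in (d), some $q\leq e(v)$ is $(e[X_j],Q)$--generic for all $j$. The models $e[X_j]$ are in $M$, so there is such a $q$ in $M$. If $i\in X_j$ and $e(i)$ is a maximal antichain of $Q'$, then $e(i)\cap e[X_j]$ is predense below $q$ in $Q$, and hence in $Q'$. For the other $i\in X_j$ we have $A_i\cap X_j=\{0\}$. So $w=e^{-1}(q)$ is as required.
\end{proof}

\section{Forcing $\MA^{1.5}_{<\kappa}$}

We will prove the following.

\begin{theorem}\label{main}
Let $\kappa\geq\omega_2$ be a cardinal such that $\kappa^{<\kappa}=\kappa$. Then there is a proper $\aleph_2$--c.c.\ poset $\cP$ of size $\kappa$ which forces
\begin{enumerate}
\item $2^{\aleph_0}=\kappa$, and
\item $\MA^{1.5}_{<\kappa}$.
\end{enumerate}
\end{theorem}

Theorem 2.1 of \cite{AM} reaches this conclusion for regular $\kappa\geq\omega_2$ from $\CH$, $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$, and $\diamondsuit(\{\alpha<\kappa:\cf(\alpha)\geq\omega_1\})$. The diamond principle implies $\kappa^{<\kappa}=\kappa$, so that theorem is a special case of Theorem \ref{main}. The remaining hypothesis cannot be dropped, since Martin's Axiom with $2^{\aleph_0}=\kappa$ implies $\kappa^{<\kappa}=\kappa$, and this equality passes down from a cardinal--preserving extension.

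The basic design is due to Asper\'o and Mota (\cite{AM0}, \cite{AM}), and goes back to Todor\v{c}evi\'c's use of models as side conditions (\cite{Tod}). A condition has a finite support and finitely many side conditions, and its value at a coordinate must be generic for the side conditions relevant there. We also keep their way of amalgamating two conditions one coordinate at a time. We depart from \cite{AM} in two respects.

The first is that our side conditions have no symmetry. At limit stages of the proof of properness one has to reflect a condition into a model $N$ in such a way that the new part of its support misses the side conditions of height below $\delta_N$. For this it is enough that those side conditions have order type below $\delta_N$ (Lemma \ref{avoid}). This requirement is a variant of the \emph{stratified} families of Asper\'o and Tananimit (\cite{AT}). They use such families to reflect conditions away from lower models in a single forcing, and they note that the systems of \cite{AM} are stratified, but for the iteration they rely on the construction of \cite{AM} and on its hypotheses. Here stratification replaces symmetry altogether. No amalgamation lemmas for isomorphic models are then needed, and the $\aleph_2$--c.c.\ follows from the proof of properness, without $\CH$. What is left of the first stage of the iteration is essentially Baumgartner's forcing for adding a club, in its version with intervals (\cite{Baum}, \cite{AS}). We cut side conditions down to initial segments instead of attaching markers to them; compare Miyamoto's rendition of the method in \cite{Miy}.

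The second is that we never reflect a poset from the final model to an intermediate one. Instead we ask, at each step, whether \emph{some} continuation of the iteration adds a filter of a prescribed kind, and if so we follow such a continuation. This replaces the diamond sequence and the reflection lemmas of \cite{AM}. The device is familiar from the maximality principles of Stavi and V\"a\"an\"anen (\cite{SV}) and Hamkins (\cite{Ham}); see also \cite{Bag}. It is available here because our iterations can always be prolonged, as their definition does not depend on a bookkeeping function fixed in advance.\footnote{The Asper\'o--Mota method is also treated in the lecture notes \cite{GN} of Gilton and Neeman. We have not been able to compare our argument with those notes.}

Subsection \ref{s:side} introduces the side conditions and Subsection \ref{s:constr} the iterations. In Subsection \ref{s:facts} we show that every iteration is proper and $\aleph_2$--c.c., and then choose one which witnesses Theorem \ref{main}. From now on $\kappa^{<\kappa}=\kappa\geq\omega_2$. In particular, $\kappa$ is regular.

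\subsection{Systems of countable sets}\label{s:side}

\begin{definition}
A \emph{system} is a finite set $\Delta$ of pairs $(X,\varepsilon)$ such that:
\begin{itemize}
\item[(A)] $X$ is a countable set of ordinals which has a height, and $\ot(X)\leq\varepsilon<\omega_1$;
\item[(B)] if $(X,\varepsilon),(X',\varepsilon')\in\Delta$ and $\delta_X<\delta_{X'}$, then $\varepsilon<\delta_{X'}$.
\end{itemize}
The \emph{trace} of $\Delta$ is $\tr(\Delta)=\{(\delta_X,\varepsilon):(X,\varepsilon)\in\Delta\}$. For $\alpha\geq\kappa$ we let $\Delta|\alpha=\{(X\cap\alpha,\varepsilon):(X,\varepsilon)\in\Delta\}$.
\end{definition}

Clause (B) depends only on the trace, and $\Delta|\alpha$ is a system with the same trace as $\Delta$. This is the reason for recording the bounds $\varepsilon$. The only other thing we need to know about side conditions is the following.

\begin{lemma}\label{avoid}
Let $N\preccurlyeq H(\theta)$ be countable and let $\mathcal S\in N$ be a family of finite sets of ordinals, one of which is disjoint from $N$. Let $Y_0,\dots,Y_{m-1}$ be sets of ordinals of order type less than $\delta_N$. Then some member of $\mathcal S\cap N$ is disjoint from every $Y_j$.
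\end{lemma}

\begin{proof}
Let $s\in\mathcal S$ be disjoint from $N$. We may assume $n=|s|>0$. Choose in $N$ a maximal family of pairwise disjoint $n$--element members of $\mathcal S$. It is uncountable, as otherwise its union would be included in $N$ and $s$ could be added to it. So $N$ contains a sequence $(s_i)_{i<\omega_1}$ of pairwise disjoint $n$--element members of $\mathcal S$. Let $s_i(k)$ be the $k$--th element of $s_i$. Every injective $\omega_1$--sequence of ordinals has a strictly increasing subsequence of length $\omega_1$. Thinning out $n$ times in $N$, we may therefore assume that $i\mapsto s_i(k)$ is strictly increasing for each $k<n$.

Now each of the finitely many sets $\{i<\delta_N:s_i(k)\in Y_j\}$ has order type at most $\ot(Y_j)<\delta_N$. The ordinal $\delta_N$ is closed under addition, so it is a power of $\omega$, and hence it is not a finite union of sets of smaller order type. Take $i<\delta_N$ outside all these sets. Then $s_i$ is as desired.
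\end{proof}

\subsection{The forcing construction}\label{s:constr}

Coordinates will be numbered from $\kappa$ on. In this way a single set $X$ of ordinals tells us both at which coordinates genericity is required, through $X\setminus\kappa$, and for which antichains, through $X\cap\kappa$.

An \emph{iteration} is a sequence $\cI=\langle\dot R_\xi:\kappa\leq\xi<\gamma\rangle$, where $\kappa\leq\gamma<\kappa^+$, such that each $\dot R_\xi\in H(\kappa^+)$ is a $\cP_\xi$--name for a coded poset. Here the posets $\cP_\alpha$, for $\kappa\leq\alpha\leq\gamma$, are defined by the following recursion.

Conditions in $\cP_\alpha$ are the pairs $p=(F_p,\Delta_p)$ satisfying (C0)--(C2) below. We write $\supp(p)$ for $\dom(F_p)$, and $p|\xi$ for $(F_p\upharpoonright\xi,\Delta_p|\xi)$.
\begin{itemize}
\item[(C0)] $F_p$ is a finite partial function from $[\kappa,\alpha)$ to $\kappa$.
\item[(C1)] $\Delta_p$ is a system, and every $X\in\dom(\Delta_p)$ is a subset of $\alpha$.
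\item[(C2)] If $\xi\in\supp(p)$, then $p|\xi\in\cP_\xi$, and $p|\xi$ forces that $F_p(\xi)$ is a condition in $\dot R_\xi$ respecting every $X\in\dom(\Delta_p)$ with $\xi\in X$.
\end{itemize}
We let $q\leq p$ if and only if
\begin{itemize}
\item[(D1)] $\Delta_p\subseteq\Delta_q$ and $\supp(p)\subseteq\supp(q)$, and
\item[(D2)] for every $\xi\in\supp(p)$, $q|\xi$ forces $F_q(\xi)\leq F_p(\xi)$ in $\dot R_\xi$.
\end{itemize}

If $\kappa\leq\sigma\leq\alpha$, then $p\mapsto p|\sigma$ maps $\cP_\alpha$ into $\cP_\sigma$ and preserves $\leq$. Transitivity of $\leq$ follows by induction on $\alpha$. Moreover, $\cP_\sigma$ is the suborder of $\cP_\alpha$ consisting of those $p$ with $p|\sigma=p$. Since $\kappa^{\aleph_0}=\kappa$, each $\cP_\alpha$ has size $\kappa$ and belongs to $H(\kappa^+)$.

We write $\cP(\cI)$ for $\cP_\gamma$. An iteration $\cJ$ \emph{prolongs} $\cI$ if $\cI$ is an initial segment of $\cJ$. As $\cP_\alpha$ depends only on the names $\dot R_\xi$ for $\xi<\alpha$, the union of a chain of at most $\kappa$ iterations is an iteration.

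\subsection{The main facts}\label{s:facts}

Until Corollary \ref{proper} we fix an iteration $\cI=\langle\dot R_\xi:\kappa\leq\xi<\gamma\rangle$. The letters $\sigma$, $\alpha$, $\beta$ and $\xi$ range over $[\kappa,\gamma]$. We begin with a criterion for compatibility.

\begin{lemma}\label{glue}
Let $\sigma\leq\alpha$, let $p,q\in\cP_\alpha$, and let $t\in\cP_\sigma$ extend $p|\sigma$ and $q|\sigma$. Put $Z=(\supp(p)\cup\supp(q))\setminus\sigma$. Suppose that, for each $\xi\in Z$, every common extension of $t$, $p|\xi$ and $q|\xi$ in $\cP_\xi$ forces:
\begin{itemize}
\item[$(*)_\xi$] some $w\in\dot R_\xi$ extends whichever of $F_p(\xi)$, $F_q(\xi)$ are defined, and respects every $X\in\dom(\Delta_p\cup\Delta_q)$ with $\xi\in X$.
\end{itemize}
Then $t$, $p$ and $q$ have a common extension in $\cP_\alpha$.
\end{lemma}

\begin{proof}
We argue by induction on $|Z|$. Let $\beta=\min(Z\cup\{\alpha\})$ and
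\[
u=(F_t,\ \Delta_t\cup\Delta_p|\beta\cup\Delta_q|\beta).
\]
Then $u|\sigma=t$. So $\Delta_u$ has the same trace as $\Delta_t$, and (C2) says the same for $u$ as for $t$. Hence $u\in\cP_\beta$. It extends $t$, and it extends $p|\beta$ and $q|\beta$ because their supports are included in $\sigma$. If $Z=\emptyset$ we are done.

Otherwise, find $u'\leq u$ in $\cP_\beta$ and $w<\kappa$ such that $u'$ forces that $w$ witnesses $(*)_\beta$. Let
\[
t'=\bigl(F_{u'}\cup\{(\beta,w)\},\ \Delta_{u'}\cup\Delta_p|(\beta+1)\cup\Delta_q|(\beta+1)\bigr).
\]
We have $t'|\beta=u'$, and no member of $\dom(\Delta_{u'})$ contains $\beta$. Thus $t'$ is a condition in $\cP_{\beta+1}$, and it extends $t$, $p|(\beta+1)$ and $q|(\beta+1)$. Now apply the induction hypothesis to $\beta+1$ and $t'$.
\end{proof}

The next lemma shows that the side conditions make no difference at successor steps.

\begin{lemma}\label{steps}
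\leavevmode
\begin{enumerate}
\item If $\sigma\leq\alpha$, then $\cP_\sigma$ is a complete suborder of $\cP_\alpha$, and every $p\in\cP_\alpha$ forces that $p|\sigma$ is in the generic filter.
\item If $\sigma<\gamma$, then $\{p\in\cP_{\sigma+1}:\sigma\in\supp(p)\}$ is dense open in $\cP_{\sigma+1}$, and $\pi(p)=(p|\sigma,\check F_p(\sigma))$ defines a dense embedding of this set into $\cP_\sigma*\dot R_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s\in\cP_\alpha$ extends two members of $\cP_\sigma$, then so does $s|\sigma$. By Lemma \ref{glue}, with $q=p$ and $w=F_p(\xi)$, any $p\in\cP_\alpha$ is compatible with every $t\leq p|\sigma$ in $\cP_\sigma$. This proves completeness. It also shows that every $p'\leq p$ is compatible with $p|\sigma$, since $p'|\sigma\leq p|\sigma$.

(2) Suppose $\sigma\notin\supp(p)$. By Fact \ref{respect}(1) there are $w<\kappa$ and $t\leq p|\sigma$ in $\cP_\sigma$ forcing that $w\in\dot R_\sigma$ respects all members of $\dom(\Delta_p)$. Then $(F_t\cup\{(\sigma,w)\},\Delta_t\cup\Delta_p)$ is a condition extending $p$. So the set is dense, and it is clearly open.

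The map $\pi$ preserves the order. Its range is dense, because if $t$ forces $w\in\dot R_\sigma$, then $(t,\check w)$ is the image of $(F_t\cup\{(\sigma,w)\},\Delta_t)$. Finally, if $(t,\dot w)$ extends $\pi(p)$ and $\pi(q)$, then $t$ forces that $\dot w$ witnesses $(*)_\sigma$. Hence $p$ and $q$ are compatible by Lemma \ref{glue}.
\end{proof}

Fix a large regular $\theta$. A \emph{suitable model} is a countable $N\preccurlyeq H(\theta)$ containing $\kappa$, $\cI$ and $\langle\cP_\alpha:\kappa\leq\alpha\leq\gamma\rangle$. The following amalgamation lemma is where the $\aleph_{1.5}$--c.c.\ does its work.

\begin{lemma}\label{amalg}
Let $N$ be suitable, $\sigma\leq\alpha$, $q\in\cP_\alpha$ and $r\in\cP_\alpha\cap N$. Suppose that
\begin{itemize}
\item[(a)] $q|\xi$ is $(N,\cP_\xi)$--generic for every $\xi\in N\cap[\sigma,\alpha)$,
\item[(b)] $q|\sigma$ and $r|\sigma$ are compatible in $\cP_\sigma$,
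\item[(c)] $\supp(q)\setminus\sigma$ is disjoint from $N$, and
\item[(d)] $\supp(r)\setminus\sigma$ is disjoint from every $X\in\dom(\Delta_q)$ with $\delta_X<\delta_N$.
\end{itemize}
Then $q$ and $r$ are compatible.
\end{lemma}

\begin{proof}
By (b), it suffices to verify $(*)_\xi$ of Lemma \ref{glue} for $q$ and $r$. Since $r\in N$, the support of $r$ and all members of $\dom(\Delta_r)$ are subsets of $N$.

If $\xi\in\supp(q)\setminus\sigma$, then $\xi\notin N$ by (c). So $\xi$ belongs neither to $\supp(r)$ nor to any member of $\dom(\Delta_r)$, and $w=F_q(\xi)$ works.

If $\xi\in\supp(r)\setminus\sigma$, then $\xi\in N$, and so $\xi\notin\supp(q)$. Let $G$ be $\cP_\xi$--generic with $q|\xi,r|\xi\in G$. By (a) and (G1), $N[G]$ has height $\delta_N$, and it contains the coded poset $\dot R_\xi^G$ and its condition $F_r(\xi)$. By (d), every $X\in\dom(\Delta_q)$ with $\xi\in X$ has height at least $\delta_N$. Fact \ref{respect}(2) gives $w\leq F_r(\xi)$ respecting all these $X$. This $w$ also respects every $X\in\dom(\Delta_r)$ with $\xi\in X$, because $F_r(\xi)$ does.
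\end{proof}

\begin{lemma}\label{generic}
Let $N$ be suitable and let $\alpha\in N$. If $q\in\cP_\alpha$ and $N\cap\alpha\in\dom(\Delta_q)$, then $q$ is $(N,\cP_\alpha)$--generic.
\end{lemma}

\begin{proof}
We argue by induction on $\alpha\in N\cap[\kappa,\gamma]$. The hypothesis on $q$ passes to all extensions of $q$. It also passes to $q|\xi$ for $\xi\in N\cap[\kappa,\alpha)$, so these restrictions are $(N,\cP_\xi)$--generic by the induction hypothesis. By clause (B),
\begin{equation}\label{low}
\text{if }(X,\varepsilon)\in\Delta_q\text{ and }\delta_X<\delta_N,\text{ then }\ot(X)\leq\varepsilon<\delta_N.
\end{equation}

Suppose first that $\alpha=\kappa$, so that all supports are empty. Let $E\in N$ be dense open. We may assume $q\in E$, and we must find $r\in E\cap N$ compatible with $q$. The finite set $T=\{(\delta,\varepsilon)\in\tr(\Delta_q):\delta<\delta_N\}$ belongs to $N$ by \eqref{low}. By elementarity there is $r\in E\cap N$ with $T\subseteq\tr(\Delta_r)$. All ordinals occurring in $\tr(\Delta_r)$ are below $\delta_N$, whereas every $(\delta,\varepsilon)\in\tr(\Delta_q)\setminus T$ has $\delta\geq\delta_N$. Hence $\Delta_q\cup\Delta_r$ is a system, and $(\emptyset,\Delta_q\cup\Delta_r)$ extends $q$ and $r$.

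Next suppose that $\alpha=\sigma+1>\kappa$. Then $\sigma\in N$. By Lemma \ref{steps}(2) it suffices to consider the case $\sigma\in\supp(q)$. The condition $q|\sigma$ is $(N,\cP_\sigma)$--generic, so it forces $N[\dot G]\cap\kappa=N\cap\kappa$. By (C2) it also forces that $F_q(\sigma)$ respects $N\cap\alpha$. Therefore it forces that $F_q(\sigma)$ is $(N[\dot G],\dot R_\sigma)$--generic, by Fact \ref{respect}(3). By (G2), $\pi(q)$ is $(N,\cP_\sigma*\dot R_\sigma)$--generic. Since $\pi$ is a dense embedding which belongs to $N$, $q$ is $(N,\cP_\alpha)$--generic.

Finally, suppose that $\alpha>\kappa$ is a limit ordinal, of any cofinality. Again let $E\in N$ be dense open and assume $q\in E$. Choose $\sigma\in N\cap[\kappa,\alpha)$ with $\supp(q)\cap N\subseteq\sigma$, and let $G$ be $\cP_\sigma$--generic with $q|\sigma\in G$. Then $N[G]\cap\V=N$. The family
\[
\mathcal S=\{\supp(r)\setminus\sigma\,:\,r\in E,\ r|\sigma\in G\}
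\]
belongs to $N[G]$, and its member $\supp(q)\setminus\sigma$ is disjoint from $N[G]$. By \eqref{low} and Lemma \ref{avoid}, applied in $\V[G]$, some $s\in\mathcal S\cap N[G]$ is disjoint from every $X\in\dom(\Delta_q)$ with $\delta_X<\delta_N$. By elementarity there is $r\in E\cap N[G]=E\cap N$ such that $r|\sigma\in G$ and $\supp(r)\setminus\sigma=s$. The conditions $q|\sigma$ and $r|\sigma$ are compatible, as both are in $G$. So (a)--(d) of Lemma \ref{amalg} hold in $\V$, and $r$ is compatible with $q$.
\end{proof}

\begin{corollary}\label{proper}
$\cP(\cI)$ is proper and $\aleph_2$--c.c., and it forces $\kappa^{<\kappa}=\kappa$.
\end{corollary}

\begin{proof}
Let $N$ and $N'$ be suitable models of the same height and let $r\in\cP_\gamma\cap N$. Put $\varepsilon=\max\{\ot(N\cap\gamma),\ot(N'\cap\gamma)\}$ and
\[
q=\bigl(\emptyset,\{(N\cap\gamma,\varepsilon),(N'\cap\gamma,\varepsilon)\}\bigr)\in\cP_\gamma.
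\]
We apply Lemma \ref{amalg} with $\sigma=\kappa$ and $\alpha=\gamma$. Clause (a) holds by Lemma \ref{generic}, (b) holds because all ordinals occurring in $\tr(\Delta_r)$ are below $\delta_N$, and (c) and (d) are vacuous. So $r$ and $q$ have a common extension, and this extension is $(N',\cP_\gamma)$--generic by Lemma \ref{generic}. The case $N=N'$ gives properness, and Lemma \ref{twomodels} gives the $\aleph_2$--c.c.

In particular, all cofinalities are preserved. There are $\kappa^{\aleph_1}=\kappa$ antichains in $\cP_\gamma$. Hence there are at most $\kappa$ nice names for subsets of any given set of size less than $\kappa$, and the last assertion follows.
\end{proof}

It remains to choose the iteration. Given $\mu<\kappa$ and $a,b\subseteq\mu\times\mu$, a \emph{solution} of $(\mu,a,b)$ is a set $H\subseteq\mu$ such that
\begin{itemize}
\item for all $x,y\in H$ there is $z\in H$ with $(z,x),(z,y)\in a$, and
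\item for every $i<\mu$ there is $x\in H$ with $(i,x)\in b$.
\end{itemize}
A \emph{task} for an iteration $\cI$ is a tuple $(p,\mu,\dot a,\dot b)$, where $p\in\cP(\cI)$, $\mu<\kappa$, and $\dot a$, $\dot b$ are nice $\cP(\cI)$--names for subsets of $\mu\times\mu$. It is then a task for every prolongation $\cJ$ of $\cI$ as well, by Lemma \ref{steps}(1). We say that $\cJ$ \emph{fulfils} the task if $p$ forces in $\cP(\cJ)$ that $(\mu,\dot a,\dot b)$ has a solution. A solution remains a solution in every larger model, so in this case all prolongations of $\cJ$ fulfil the task too.

\begin{lemma}\label{maximal}
There is an iteration $\cI$ which fulfils every task for $\cI$ that is fulfilled by some prolongation of $\cI$.
\end{lemma}

\begin{proof}
By the counting in Corollary \ref{proper}, there are $\kappa$ tasks for any given iteration. Fix a surjection $\nu\mapsto(\nu_0,\nu_1)$ from $\kappa$ onto $\kappa\times\kappa$ such that $\nu_0\leq\nu$. We build a chain $(\cI_\nu)_{\nu\leq\kappa}$ of iterations, starting with the empty one and taking unions at limits. Once $\cI_\nu$ is defined, we enumerate the tasks for it in length $\kappa$. At step $\nu$ we consider the $\nu_1$--th task for $\cI_{\nu_0}$. If some prolongation of $\cI_\nu$ fulfils it, we let $\cI_{\nu+1}$ be such a prolongation.\footnote{The iterations form a subset of $H(\kappa^+)$, so a single well--order makes all these choices.} Otherwise $\cI_{\nu+1}=\cI_\nu$.

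Let $\cI=\cI_\kappa$. A condition involves only countably many ordinals, so $\cP(\cI)=\bigcup_{\nu<\kappa}\cP(\cI_\nu)$. By the $\aleph_2$--c.c., a task for $\cI$ involves fewer than $\kappa$ conditions. It is therefore a task for some earlier member of the chain, and it was considered at some step $\nu$. If a prolongation of $\cI$ fulfils it, then this is also a prolongation of $\cI_\nu$. Hence $\cI_{\nu+1}$ fulfils the task, and so does $\cI$.
\end{proof}

Fix $\cI=\langle\dot R_\xi:\kappa\leq\xi<\gamma\rangle$ as in Lemma \ref{maximal} and let $\cP=\cP(\cI)$. This poset has size $\kappa$, and it is proper and $\aleph_2$--c.c.\ by Corollary \ref{proper}.

\begin{lemma}\label{axiom}
$\cP$ forces $\MA^{1.5}_{<\kappa}$.
\end{lemma}

\begin{proof}
Let $G$ be $\cP$--generic and work in $\V[G]$. Let $Q$ be $\aleph_{1.5}$--c.c.\ and let $(E_i)_{i<\mu}$ be dense subsets of $Q$, where $\mu$ is a cardinal and $\omega_1\leq\mu<\kappa$. Choose maximal antichains $B_i\subseteq E_i$. For $s,s'\in Q$ choose a maximal antichain $B_{s,s'}$ each of whose members either extends both $s$ and $s'$ or is incompatible with one of them. All these antichains have size at most $\aleph_1$. So there is $S=\{s_x:x<\mu\}\subseteq Q$ which includes every $B_i$, and which includes $B_{s,s'}$ whenever $s,s'\in S$. Put
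\[
a=\{(z,x):s_z\leq s_x\}\qquad\text{and}\qquad b=\{(i,x):s_x\in B_i\}.
\]
If $H$ is a solution of $(\mu,a,b)$, then $\{s_x:x\in H\}$ generates a filter on $Q$ meeting every $E_i$. So it is enough to show that there is a solution in $\V[G]$.

Since $\kappa^{\aleph_1}=\kappa$ in $\V[G]$, Lemma \ref{coding} gives a complete suborder $Q'\supseteq S$ of $Q$ which is isomorphic to a coded poset $R$. A generic filter $g\subseteq Q'$ meets every $B_i$. If $s,s'\in g\cap S$, then $g$ also meets $B_{s,s'}$, necessarily in a common extension of $s$ and $s'$. Thus $\{x:s_x\in g\}$ is a solution, and so $R$ forces that there is one.

Choose nice names $\dot a,\dot b$ for $a,b$. The triple $R$ is in $H(\kappa^+)^{\V[G]}$, so it has a name $\dot R_\gamma\in H(\kappa^+)^{\V}$. Mixing with a name for a one--element coded poset, we may assume that every condition forces $\dot R_\gamma$ to be a coded poset. Let $p\in G$ force that $\dot R_\gamma$ adds a solution of $(\mu,\dot a,\dot b)$.

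In $\V$, let $\cJ$ be the result of appending $\dot R_\gamma$ to $\cI$. By Lemma \ref{steps}, if $G'$ is $\cP(\cJ)$--generic, then $\V[G']$ is a generic extension of $\V[G'\cap\cP]$ by the interpretation of $\dot R_\gamma$. Hence $\cJ$ fulfils the task $(p,\mu,\dot a,\dot b)$. By the choice of $\cI$, this task is already fulfilled by $\cI$. Since $p\in G$, there is a solution in $\V[G]$.
\end{proof}

\begin{lemma}\label{continuum}
$\cP$ forces $2^{\aleph_0}=\kappa$.
\end{lemma}

\begin{proof}
Corollary \ref{proper} gives $2^{\aleph_0}\leq\kappa$, and Lemma \ref{axiom}, applied to Cohen forcing, gives $2^{\aleph_0}\geq\kappa$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
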